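\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dt}{\mathrm{d}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{\bf Robust Bayesian Synthetic Likelihood without Compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robust Bayesian synthetic likelihood (R-BSL) attaches an adjustment parameter to each summary statistic, so that inference can proceed when the model cannot reproduce the observed summaries. The theory that accompanies the method covers only models that can reproduce them. We remove this restriction. Under the default priors, and for a fixed or growing number of simulations, we find the exact exponential rate at which each set of parameters loses posterior mass. With many simulations, the posterior concentrates on the minimizers of a weighted $\ell_1$ discrepancy under mean adjustment, and of a weighted $\ell_{2/3}$ discrepancy under variance inflation. We also obtain its limit in total variation, with rates that can be as slow as $n^{-1/4}$ and $n^{-1/6}$. With few simulations the discrepancy changes. In compatible models, the posterior for the adjustments returns to the prior only when there are exactly as many summaries as parameters, which corrects the existing result. Finally, one incompatible summary can defeat the default priors. A spike-and-slab prior with a polynomial tail tolerates as many incompatible summaries as any method can, identifies them, and yields the Gaussian posterior of an oracle that knows which they are.
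\end{abstract}

\section{Introduction}

When a model can be simulated but its likelihood cannot be evaluated, Bayesian inference is usually based on a vector of summary statistics. Bayesian synthetic likelihood (BSL; \citealp{wood}, \citealp{price}) treats these summaries as Gaussian and estimates their mean and variance from $m$ simulated data sets. If some parameter value reproduces the limit of the observed summaries, a property called compatibility \citep{marin}, then the BSL posterior satisfies a Bernstein--von Mises theorem \citep{fndk}.

Complex models are often incompatible. \citet{frr} describe the consequences for approximate Bayesian computation (ABC), and \citet{fnd} show that the BSL posterior can then be multi-modal and asymptotically non-Gaussian. As a remedy, \citet{fd}, hereafter FD, introduce robust BSL (R-BSL), in which a vector of parameters $\Gamma$ either shifts the simulated means (R-BSL-M) or inflates the simulated variances (R-BSL-V). Their main result, Proposition~1, states that under compatibility the posterior for the model parameter $\theta$ is consistent and the posterior for $\Gamma$ converges to its prior. Its proof treats the idealized posterior, for which the mean and variance of the summaries are known. FD leave the incompatible case open, and conjecture that stronger shrinkage priors would make the posterior for $\Gamma$ concentrate at the origin.

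Related adjustments have since been used in neural posterior estimation \citep{ward} and in ABC \citep{weer}. \citet{fnd} compare R-BSL with other remedies, and prove valid uncertainty quantification for a different, adjusted version of BSL. For moment condition models, \citet{chern} study quasi-posteriors with a prior on the degree of misspecification, and \citet{abc} show that concentration on a pseudo-true value is sensitive to the tails of such a prior. To our knowledge, the limit of the R-BSL posterior in an incompatible model, with $\Gamma$ integrated against its prior, has not been identified.

This paper gives four results, all of which apply to the posterior that is actually sampled as well as to its idealized version. Firstly, Theorem~\ref{th:ld} locates the posterior without compatibility, smoothness or identification conditions, over the whole range of $m$. Secondly, Theorem~\ref{th:shape} gives its rate and shape at a non-degenerate limit point, when $m$ is large. Thirdly, Theorem~\ref{th:comp} gives the limit under compatibility. It shows that FD's statement about $\Gamma$ holds when the number of summaries equals the number of parameters and fails otherwise, and that their conjecture is false for every fixed non-degenerate prior. Lastly, Theorem~\ref{th:oracle} exhibits priors, depending on the sample size, under which R-BSL discards exactly the incompatible summaries and loses no efficiency on the others.

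Several of the ideas have precedents. It is classical that heavy tails reject conflicting information while Laplace tails only bound its influence; see \citet{dawid}, \citet{ps}, \citet{op} and \citet{gagnon}. Spike-and-slab adjustments are used by \citet{ward}, with a Cauchy slab, and by \citet{weer}. The identification condition in Theorem~\ref{th:oracle} is that of the literature on moment selection \citep{andrews}, and is known as the plurality rule in work on invalid instruments \citep{guo}. Posterior limits with two rates arise in other non-regular problems \citep{bg}.

Section~\ref{sec:frame} sets out the framework and gives a first example. Section~\ref{sec:theory} states the results, Section~\ref{sec:ex} applies them, and Section~\ref{sec:disc} discusses what remains open. The proofs are in the appendix.

\section{Robust Bayesian Synthetic Likelihood and Compatibility}\label{sec:frame}

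\subsection{The R-BSL Framework}

Let $\eta\in\R^d$ be the summaries of an observed sample of size $n$. The parameter $\theta\in\Theta\subset\R^p$ has prior $\Pi$ with density $\pi$. Under the assumed model the summaries have mean $b_n(\theta)$ and variance $\Sigma_n(\theta)$. Let $\mu_m$ and $\Sigma_m$ be the sample mean and variance, with divisor $m$, of independent summaries $\eta^1,\dots,\eta^m$ simulated at $\theta$. For a positive definite matrix $S$, write $D_S:=\diag(S_{11}^{1/2},\dots,S_{dd}^{1/2})$, and let $\phi_S$ be the $\N(0,S)$ density. With $\Gamma=(\gamma_1,\dots,\gamma_d)^\top$, the R-BSL likelihoods are
\begin{align*}
&\E\,\N\big[\eta;\ \mu_m+D_{\Sigma_m}\Gamma,\ \Sigma_m\big]&&\text{(R-BSL-M)},\\
&\E\,\N\big[\eta;\ \mu_m,\ \Sigma_m+D_{\Sigma_m}^2\diag(\gamma_1^2,\dots,\gamma_d^2)\big]&&\text{(R-BSL-V)},
\end{align*}
where the expectation is over the simulations. A priori, $\theta$ and $\Gamma$ are independent. The resulting posteriors are the targets of FD's pseudo-marginal sampler. We let $m\ge d+2$ depend on $n$, and write $m=\infty$ for the idealized case $(\mu_m,\Sigma_m)=(b_n,\Sigma_n)$.

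The two versions can be treated together. Put $W_j:=\gamma_j$ for R-BSL-M, and $W_j:=\gamma_j\xi_j$ for R-BSL-V, where the $\xi_j$ are independent standard normals. Each likelihood is then the conditional expectation, given $\Gamma$, of $\N[\eta;\mu_m+D_{\Sigma_m}W,\Sigma_m]$. It therefore suffices to study the posterior for $(\theta,W)$, since given $(\theta,W)$ the vector $\Gamma$ follows its prior conditional law given $W$. Except in Theorem~\ref{th:comp}, the $\gamma_j$ are iid a priori, and $F$ denotes the prior law of $W_j$.

\begin{definition}\label{def:tail}
Suppose that, outside a bounded interval, $F$ has a density $\omega$ satisfying
$$\omega(w)\sim c_F\,|w|^{-\beta}\exp(-\kappa|w|^q)\quad\text{as }|w|\to\infty,\qquad c_F>0.$$
Then $F$ is of exponential type if $\kappa>0$, $0<q\le1$ and $\beta\in\R$, and of polynomial type if $\kappa=0$ and $\beta>1$.
\end{definition}

Both default priors of FD are of exponential type. For R-BSL-M the default is Laplace with scale $\lambda$, so that $q=1$ and $\kappa=1/\lambda$. For R-BSL-V it is exponential with mean $\lambda$. With $A=(|w|/\lambda)^{2/3}$, the substitution $\gamma=\lambda At$ and Laplace's method give
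\begin{equation}\label{eq:omegaV}
\omega(w)=\frac1{\lambda\sqrt{2\pi}}\int_0^\infty e^{-A\{t+1/(2t^2)\}}\frac{\dt t}{t}\sim\frac{e^{-3A/2}}{\lambda\sqrt{3A}},
\end{equation}
so that $q=2/3$ and $\kappa=\frac32\lambda^{-2/3}$. The same calculation shows that, given $W_j=w$, the ratio $\gamma_j/(\lambda w^2)^{1/3}$ tends to one in probability as $|w|\to\infty$.

\subsection{Model Incompatibility}

Let $b_0$ be the limit of $\eta$, and let $b(\theta)$ and $\Sigma(\theta)$ be the limits of $b_n(\theta)$ and $v^2\Sigma_n(\theta)$. Here $v=v_n\to\infty$ is the convergence rate of the summaries, typically $\sqrt n$. Write $D(\theta):=D_{\Sigma(\theta)}$, let $R(\theta)$ be the correlation matrix of $\Sigma(\theta)$, and define the standardized discrepancy
$$r(\theta):=D(\theta)^{-1}\{b_0-b(\theta)\}.$$

\begin{definition}
The summaries that are compatible at $\theta$ are those in $I(\theta):=\{j:r_j(\theta)=0\}$. The model is compatible if $\inf_\theta\|b(\theta)-b_0\|=0$.
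\end{definition}

Let $D_n(\theta)$ and $R_n(\theta)$ be defined in the same way from $v^2\Sigma_n(\theta)$, and standardize the observed and simulated summaries as
$$x_n(\theta):=vD_n(\theta)^{-1}\{\eta-b_n(\theta)\},\qquad X^i:=vD_n(\theta)^{-1}\{\eta^i-b_n(\theta)\}.$$
Let $\bar X$ and $S$ be the sample mean and variance of the $X^i$, with $(\bar X,S)=(0,R_n(\theta))$ if $m=\infty$. The R-BSL posterior density of $\theta$ is then proportional to
\begin{equation}\label{eq:post}
\frac{\pi(\theta)f_{n,\theta}\{x_n(\theta)\}}{\det D_n(\theta)},\qquad f_{n,\theta}(x):=\E\,k(x;\bar X,S),
\end{equation}
where $k(x;\mu,S):=\int\phi_S(x-\mu-D_Sw)\,F^{\otimes d}(\dt w)$. In an incompatible model $\|x_n(\theta)\|$ is at least of order $v$ for every $\theta$, so the posterior is governed by the far tail of $f_{n,\theta}$.

\subsection{Toy Example 1: Normal Model}\label{sec:toy}

FD's first example has assumed model $y_i\sim\N(\theta,1)$, with the sample mean $\eta_1$ and sample variance $\eta_2$ as summaries. For $m=\infty$ the likelihood factorizes, and the R-BSL-M posterior density of $\gamma_2$ with respect to its prior is exactly proportional to
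$$\exp\{-(x_2-\gamma_2)^2/2\},\qquad x_2=\sqrt{(n-1)/2}\,(\eta_2-1).$$
If the model is correct then $x_2\Rightarrow\N(0,1)$, and this posterior does not approach the prior. Since FD note that their assumptions hold in this example, the second statement of their Proposition~1 cannot hold in general. Their proof integrates over $b$ as a $d$-dimensional variable, whereas $b(\theta)$ ranges over a $p$-dimensional surface.

\section{Theoretical Properties of R-BSL}\label{sec:theory}

Throughout, $C$ is a positive constant that does not depend on $n$ or $\theta$ and may change between uses. Subscripts $I$ and $J$ select sub-vectors and sub-matrices. The following three conditions are maintained in all four theorems.

\begin{assumption}\label{a:obs}
$Z_n:=v(\eta-b_0)=O_P(1)$.
\end{assumption}

\begin{assumption}\label{a:mom}
The eigenvalues of $\Sigma(\theta)$ lie in $[1/C,C]$. Moreover, $\sup_\theta\|b_n(\theta)-b(\theta)\|=o(1/v)$ and $\sup_\theta\|v^2\Sigma_n(\theta)-\Sigma(\theta)\|\to0$.
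\end{assumption}

\begin{assumption}\label{a:sim}
If $m<\infty$, then for all $\theta$ and all large $n$:
\begin{enumerate}
\item[(i)] $P(\|X^1\|>t)\le C\exp\{-\min(t^2,vt)/C\}$ for all $t>0$;
\item[(ii)] $\E\det(S)^{-2/3}\le C$;
\item[(iii)] $X^1$ has a density $g_{n,\theta}$ such that, for every $K$,
$$\sup_\theta\sup_{\|x\|\le K\sqrt v}\frac{|\log g_{n,\theta}(x)-\log\phi_{R_n(\theta)}(x)|}{1+\|x\|^2}\to0.$$
\end{enumerate}
Part (iii) is required only in Theorem~\ref{th:ld} with $c<\infty$ and in Theorem~\ref{th:comp} with $m$ fixed.
\end{assumption}

Assumption~\ref{a:sim} concerns only the simulator, and is void for the idealized posterior. Part (i) is Bernstein's inequality, part (ii) prevents the estimated variance from being nearly singular too often, and part (iii) is a weak local limit theorem. All three hold for every $m\ge d+2$ if the summaries are Gaussian, and in Toy Example~1; see Appendix~\ref{app:prelim}.

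\subsection{Posterior Concentration}

Let $F$ be of exponential type, and suppose that $m/v^q\to c\in[0,\infty]$. This loses no generality, since it always holds along subsequences. The case $c=0$ includes fixed $m$, and $c=\infty$ includes $m=\infty$. Put
$$a_n:=v^q\quad\text{if }c>0,\qquad a_n:=(mv^2)^{q/(2+q)}\quad\text{if }c=0.$$
For positive definite $T$, define $\Psi(r,T):=\kappa\sum_j|r_j|^qT_{jj}^{-q/2}$ and
$$\Lambda_0(T,R):=\tfrac12\tr(R^{-1}T),\qquad\Lambda_c(T,R):=\tfrac c2\{\tr(R^{-1}T)-d-\log\det(R^{-1}T)\}\quad(0<c<\infty).$$
The limit criterion is $Q(\theta):=\Q_c\{r(\theta),R(\theta)\}$, where
$$\Q_\infty(r,R):=\kappa\sum_{j=1}^d|r_j|^q,\qquad\Q_c(r,R):=\inf_{T\succ0}\{\Lambda_c(T,R)+\Psi(r,T)\}\quad(c<\infty).$$
For a Borel set $\mathcal A\subset\Theta$, let $Q(\mathcal A)$ be the $\Pi$-essential infimum of $Q$ over $\mathcal A$.

\begin{theorem}\label{th:ld}
Let $F$ be of exponential type and $m/v^q\to c\in[0,\infty]$. For every Borel set $\mathcal A$ with $\Pi(\mathcal A)>0$,
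$$a_n^{-1}\log\Pi[\theta\in\mathcal A\mid\eta]=-\{Q(\mathcal A)-Q(\Theta)\}+o_P(1).$$
In particular, $\Pi[Q(\theta)\le Q(\Theta)+\delta\mid\eta]=1+o_P(1)$ for every $\delta>0$.
\end{theorem}

The criterion is small exactly when $\|r(\theta)\|$ is small. Hence, if the prior charges every set $\{\|b(\theta)-b_0\|\le\delta\}$, the posterior concentrates on these sets. This is FD's consistency statement, now with its exact exponent.

Without compatibility, the limit depends on both the version of R-BSL and the number of simulations. When $m\gg v^q$, the correlations between summaries play no role. When $m$ is smaller, the expected synthetic likelihood is dominated by rare simulations with an inflated sample variance. The matrix $T$ describes that variance, and $\Lambda_c$ is its cost. If $R$ is the identity then, minimizing over each $T_{jj}$, $\Q_0$ is a multiple of $\sum_j|r_j|^{2q/(2+q)}$. For the default priors and $v=\sqrt n$, the criteria are as follows, up to constant factors.
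\begin{center}
\begin{tabular}{lccc}
&threshold for $m$&above the threshold&below it, when $R=\Id$\\\hline
R-BSL-M&$n^{1/2}$&$\sum_j|r_j|$&$\sum_j|r_j|^{2/3}$\\
R-BSL-V&$n^{1/3}$&$\sum_j|r_j|^{2/3}$&$\sum_j|r_j|^{1/2}$
\end{tabular}
\end{center}

\subsection{Rates and Limiting Shape}

We now take $c=\infty$, so that $Q=\kappa\sum_j|r_j|^q$.

\begin{assumption}\label{a:min}
There is an interior point $\theta^*$ of $\Theta$ with $\inf_{\|\theta-\theta^*\|>\delta}Q(\theta)>Q(\theta^*)$ for all $\delta>0$. The prior density is continuous and positive at $\theta^*$. The maps $b$ and $\Sigma$ are twice continuously differentiable near $\theta^*$, and $\sup_\theta\|v^2\Sigma_n(\theta)-\Sigma(\theta)\|=o(1/v)$. With $I:=I(\theta^*)$, the Jacobian of $b_I$ has constant rank $p_1$ near $\theta^*$.
\end{assumption}

Let $J$ be the complement of $I$; either set may be empty. By the rank theorem there are $C^2$ local coordinates $\theta=\chi(u,t)$, with $u\in\R^{p_1}$, $t\in\R^{p-p_1}$ and $\chi(0,0)=\theta^*$, in which
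$$b_I\{\chi(u,t)\}=b_{0,I}+B(u),\qquad G:=\nabla B(0)\text{ has rank }p_1.$$
Thus $u$ is determined by the compatible summaries and $t$ is not. If $p_1=p$ we can take $u=\theta-\theta^*$. Put $\tilde Q(u,t):=\kappa\sum_{j\in J}|r_j\{\chi(u,t)\}|^q$ and $H:=\nabla^2_{tt}\tilde Q(0,0)$. If $q=1$, define
$$g:=\nabla_u\tilde Q(0,0),\qquad\tau_j:=\kappa\,\mathrm{sign}\,r_j(\theta^*)\quad(j\in J).$$
If $q<1$, put $g:=0$ and $\tau:=0$. In the next statement $D$ and $R$ are evaluated at $\theta^*$.

\begin{theorem}\label{th:shape}
Let $F$ be of exponential type, let $m/v^{2q}\to\infty$, and let Assumption~\ref{a:min} hold. Suppose that $H$ is positive definite and, if $q=1$, that $\kappa\|D_I^{-1}Gu\|_1+g^\top u>0$ for all $u\ne0$. Then the total variation distance between the posterior law of $(vu,\,v^{q/2}t,\,W_I)$ and the probability measure proportional to
\begin{equation}\label{eq:limit}
e^{-g^\top u-t^\top Ht/2}\,\phi_{R_{II}}\big[D_I^{-1}(Z_{n,I}-Gu)-R_{IJ}\tau-w\big]\,\dt u\,\dt t\,F^{\otimes I}(\dt w)
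\end{equation}
is $o_P(1)$. Moreover, $W_J/v\to r_J(\theta^*)$ in posterior probability.
\end{theorem}

The two conditions in the theorem are the strict versions of conditions that every minimizer satisfies. When $v=\sqrt n$, the $p_1$ directions determined by compatible summaries are learned at rate $n^{-1/2}$. In the other directions the posterior is Gaussian, with spread $n^{-1/4}$ for R-BSL-M and $n^{-1/6}$ for R-BSL-V.

If $p_1=p$, the R-BSL-V limit is the one obtained by deleting the incompatible summaries. In R-BSL-M these summaries keep an influence through $g$ and $\tau$. The theorem also justifies the use of $\Gamma$ as a diagnostic. The adjustments in $I$ stay bounded, while for $j\in J$ we have $\gamma_j\sim v\,r_j(\theta^*)$ in R-BSL-M and, by \eqref{eq:omegaV}, $\gamma_j\sim\{\lambda v^2r_j(\theta^*)^2\}^{1/3}$ in R-BSL-V.

\subsection{Compatible Models}

The last two results use the following condition.

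\begin{assumption}\label{a:plur}
There is an interior point $\theta_0$ of $\Theta$ such that, with $I:=I(\theta_0)$ and $J$ its complement:
\begin{enumerate}
\item[(i)] for every $\delta>0$ there is $\epsilon>0$ such that $\#\{j:|b_j(\theta)-b_{0,j}|\le\epsilon\}<|I|$ whenever $\|\theta-\theta_0\|>\delta$;
\item[(ii)] $\pi$ is continuous and positive at $\theta_0$, $\Sigma$ is continuous at $\theta_0$, and $b$ is continuously differentiable near $\theta_0$;
\item[(iii)] $G:=\nabla b_I(\theta_0)$ has rank $p$.
\end{enumerate}
\end{assumption}

Part (i) is the plurality rule: $\theta_0$ matches more summaries than any other value. When $J$ is empty, it is the usual identification condition for a compatible model.

For the rest of this section, $D$, $R$ and $\Sigma$ are evaluated at $\theta_0$. If $m$ is fixed, let $(\bar X^*,S^*)$ be the sample mean and variance of $m$ independent $\N(0,R)$ vectors. If $m\to\infty$, let $(\bar X^*,S^*):=(0,R)$. Define
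$$\psi_z(u,\Gamma):=\E\big[\phi_{S^*}\{D^{-1}(z-Gu)-\bar X^*-D_{S^*}W\}\mid\Gamma\big],\qquad\ell_z(\Gamma):=\int\psi_z(u,\Gamma)\,\dt u.$$

\begin{theorem}\label{th:comp}
Let Assumption~\ref{a:plur} hold with $J$ empty, and let $m$ be fixed or $m\to\infty$. Let $\Gamma$ have any prior $\nu$ that does not depend on $n$.
\begin{enumerate}
\item[(a)] If $\nu$ has a finite moment of some order greater than $p$, the posterior law of $(v(\theta-\theta_0),\Gamma)$ is within total variation distance $o_P(1)$ of the probability measure proportional to $\psi_{Z_n}(u,\Gamma)\,\dt u\,\nu(\dt\Gamma)$.
\item[(b)] Suppose in addition that $\nu$ has full support, namely $\R^d$ for R-BSL-M and $[0,\infty)^d$ for R-BSL-V. The total variation distance between the posterior for $\Gamma$ and $\nu$ is $o_P(1)$ if $d=p$, and is bounded away from zero in probability if $d>p$.
\item[(c)] For any $\nu$ other than the point mass at zero, there is $\delta>0$ such that $\Pi[\|\Gamma\|>\delta\mid\eta]$ is bounded away from zero in probability.
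\end{enumerate}
\end{theorem}

For R-BSL-M with $m\to\infty$, a Gaussian integral gives
$$\ell_z(\Gamma)\propto\exp\big[-\tfrac12(z-D\Gamma)^\top\{\Sigma^{-1}-\Sigma^{-1}G(G^\top\Sigma^{-1}G)^{-1}G^\top\Sigma^{-1}\}(z-D\Gamma)\big].$$
The data therefore remain informative about $d-p$ linear combinations of $\Gamma$. A difference between the prior and posterior for $\Gamma$ is not, by itself, evidence of incompatibility. Part (c) shows that no fixed shrinkage prior, including the horseshoe and the spike-and-slab, gives the concentration conjectured by FD.

\subsection{Prior Choice: Spike and Polynomial Slab}

Section~\ref{sec:gauss} shows that, under any prior of exponential type, one incompatible summary can override any number of compatible ones. We therefore consider independent priors
\begin{equation}\label{eq:ss}
\gamma_j\sim(1-\varepsilon_n)\delta_0+\varepsilon_n\nu_1,
\end{equation}
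where the slab $\nu_1$ has no atom at zero, and the law of $W_j$ under $\nu_1$ is of polynomial type with exponent $\beta$. A Cauchy slab for R-BSL-M has $\beta=2$. So does a half-Cauchy slab for R-BSL-V, since then $\omega(w)=(2/\pi)\int_0^\infty\phi_1(z)z(z^2+w^2)^{-1}\dt z$.

\begin{theorem}\label{th:oracle}
Use the prior \eqref{eq:ss}, where $\varepsilon_n\to0$, $\varepsilon_nv^{p-\beta}\to0$ and $\varepsilon_n\ge v^{-A_0}$ for some $A_0$. Let $m\to\infty$ at any rate.
\begin{enumerate}
\item[(a)] Under Assumption~\ref{a:plur}(i)--(ii), $\Pi[\|\theta-\theta_0\|\le\delta\mid\eta]=1+o_P(1)$ for every $\delta>0$.
\item[(b)] If Assumption~\ref{a:plur}(iii) also holds, then $\Pi[\{j:\gamma_j\ne0\}=J\mid\eta]=1+o_P(1)$, and the posterior law of $v(\theta-\theta_0)$ is within total variation distance $o_P(1)$ of
$$\N\big[VG^\top\Sigma_{II}^{-1}Z_{n,I},\ V\big],\qquad V:=(G^\top\Sigma_{II}^{-1}G)^{-1}.$$
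\end{enumerate}
\end{theorem}

The choice $\varepsilon_n=v^{-p}$ is always allowed. The limit in (b) is that of standard BSL applied to the compatible summaries alone. In particular, the usual credible ellipsoids have their nominal coverage asymptotically if $Z_{n,I}\Rightarrow\N(0,\Sigma_{II})$.

The number of incompatible summaries tolerated is optimal, by the minimum-distance argument of coding theory. Let $\Theta$ be compact and $b$ continuous, and suppose that up to $d_0$ coordinates of $b_0$ may differ arbitrarily from those of $b(\theta_0)$. If $b(\theta)$ and $b(\theta')$ differ in at most $2d_0$ coordinates for some $\theta\neq\theta'$, then some $b_0$ differs from each of them in at most $d_0$ coordinates. No procedure based on $\eta$ can then be consistent for both values. Otherwise, $b(\theta)$ differs from $b_0$ in more than $d_0$ coordinates for every $\theta\ne\theta_0$. The $|I|$-th smallest of the numbers $|b_j(\theta)-b_{0,j}|$ is then continuous and positive away from $\theta_0$, so Assumption~\ref{a:plur}(i) holds. Subject to Assumption~\ref{a:plur}(ii), the prior \eqref{eq:ss} is thus consistent for every $d_0$ for which consistency is possible, and it does not require knowledge of $d_0$.

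\section{Examples}\label{sec:ex}

\subsection{Toy Example 1 Continued: Contaminated Normal Model}

Let the data have mean $\theta_0$ and variance $\sigma^2\ne1$, as in FD's contamination experiment. Then $R=\Id$ and $r(\theta)=(\theta_0-\theta,(\sigma^2-1)/\sqrt2)^\top$. Theorem~\ref{th:shape} applies with $\theta^*=\theta_0$, $I=\{1\}$ and $g=0$. For $m\gg n^q$, the posterior law of $\sqrt n(\theta-\eta_1)$ converges to that of $\xi+W_1$, where $\xi$ is an independent standard normal. The limit does not depend on $\sigma^2$, which explains the stability seen in FD's simulations. Its variance is $1+2\lambda^2$ under both default priors, so the recommended $\lambda=1/2$ inflates the posterior variance by one half. By Theorem~\ref{th:comp}, the same inflation occurs when the model is correct. Under the prior \eqref{eq:ss}, the limit is standard normal in both cases.

\subsection{Toy Example 2: Moving Average Model}

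FD fit an MA(1) model with $|\theta|<1$ and a uniform prior to stochastic volatility data, using the autocovariances at lags $0$, $1$ and $2$. Here $b(\theta)=(1+\theta^2,\theta,0)^\top$ and $b_0=(\zeta,0,0)^\top$, with $0<\zeta<1$. They expect R-BSL to concentrate at zero, and we verify this for the idealized posterior.

Put $a=1+\theta^2$. Bartlett's formula gives $\Sigma_{11}=2(a^2+2\theta^2)$ and $\Sigma_{22}=a^2+3\theta^2$. With $\varrho=|\theta|/a\le1/2$ and $\theta\neq0$,
$$|r_1(\theta)|+|r_2(\theta)|\ \ge\ \frac1{\sqrt{2(1+2\varrho^2)}}-\frac\zeta{\sqrt2}+\frac\varrho{\sqrt{1+3\varrho^2}}\ \ge\ \frac{1-\zeta-\varrho^2}{\sqrt2}+\frac{2\varrho}{\sqrt7}\ >\ |r_1(0)|.$$
Since $|r_1|^q+|r_2|^q\ge(|r_1|+|r_2|)^q$, zero is the unique minimizer of $Q$ on $[-1,1]$ for every $q\le1$. Moreover $I=\{2,3\}$, $p_1=1$, $R(0)=\Id$, and $g=0$ because $r_1$ is even. By Theorem~\ref{th:shape}, both versions of R-BSL concentrate at zero at rate $n^{-1/2}$. The standard BSL posterior can remain bi-modal in this model \citep{fnd}.

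\subsection{Gaussian Summaries}\label{sec:gauss}

Let the simulated summaries be $\N[b(\theta),\Id/n]$, with a uniform prior on $[-1,1]$.

First take $b(\theta)=(\theta,\dots,\theta,\alpha\theta)^\top$ and $b_0=(0,\dots,0,1)^\top$, where $d\ge3$ and $\alpha>1$. All summaries but one are compatible at zero, and Theorem~\ref{th:oracle} applies. Under a prior of exponential type, $Q(0)$ is positive and does not depend on $\alpha$, while $Q(1/\alpha)\to0$ as $\alpha\to\infty$. For any $d$ and $c$, and for large $\alpha$, Theorem~\ref{th:ld} therefore shows that a neighbourhood of zero has vanishing posterior mass.

In this example the limit also depends on $m$. For $c=\infty$ and $c=0$, the criterion is proportional to $(d-1)|\theta|^{\tilde q}+|1-\alpha\theta|^{\tilde q}$, with $\tilde q=q$ and $\tilde q=2q/(2+q)$ respectively. By concavity on $[0,1/\alpha]$, its minimizer is $0$ if $\alpha^{\tilde q}<d-1$ and $1/\alpha$ if $\alpha^{\tilde q}>d-1$. For $d=3$ and $\alpha=5/2$, the default R-BSL-M posterior concentrates at $0$ when $m=o(\sqrt n)$, but at $2/5$ when $m\gg\sqrt n$.

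Next take $b(\theta)=(1+(\theta-1)^2,\,1+(\theta+1)^2)^\top$ and $b_0=0$. The function $(1+t^2)^q$ has a positive second derivative for $q\ge1/2$. Under both default priors, Theorem~\ref{th:shape} therefore applies with $\theta^*=0$, $I$ empty and $H>0$. The slow rates $n^{-1/4}$ and $n^{-1/6}$ are attained.

\section{Discussion}\label{sec:disc}

The large-sample behaviour of R-BSL in an incompatible model is decided by the tail of the prior on the adjustments. The default priors make R-BSL a minimum-distance method, with a distance that depends on the number of simulations. They reject or bound the influence of incompatible summaries near the minimizer, but they need not select the parameter value supported by most summaries. A spike with a polynomial slab does select it, and has no asymptotic cost when all summaries are compatible.

Some questions remain. For incompatible models and the default priors, we have located the posterior for every $m$, but we have obtained its shape only for $m\gg v^{2q}$ and at a unique, non-degenerate, interior minimizer. Section~\ref{sec:gauss} shows that Theorem~\ref{th:shape} cannot extend unchanged to $m\ll v^q$. We have not determined the shape in that range or in the intermediate one. Like other oracle properties, Theorem~\ref{th:oracle} holds for fixed $b_0$, and should not be expected to hold uniformly over small incompatibilities \citep{lp}. Finally, our results concern the target of the sampler and not its mixing time.

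\appendix
\section*{Appendix}

\section{Preliminary Results}\label{app:prelim}

The posterior depends on the data only through $Z_n$. By Assumption~\ref{a:obs} and a subsequence argument, it suffices to prove each theorem for a deterministic sequence $Z_n\to z$. In total variation statements we may also replace $Z_n$ by $z$ in the limit law, which is continuous in $z$ by dominated convergence. From now on, $P$ and $\E$ refer to the simulations and the prior, and all claims are for large $n$.

By Assumption~\ref{a:mom}, $\det D_n(\theta)$ is bounded above and below, and $R_n(\theta)$ and $R(\theta)$ lie in a compact set $\mathcal R$ of positive definite matrices. Uniformly in $\theta$,
\begin{equation}\label{eq:x}
x_n(\theta)=\{\Id+o(1)\}\,v\,r(\theta)+D(\theta)^{-1}z+o(1).
\end{equation}
The error in braces is diagonal, and is $o(1/v)$ under Assumption~\ref{a:min}. For any vector $a$ and event $\mathcal E$,
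\begin{equation}\label{eq:basic}
\phi_S(a)\le\det(S)^{-1/2}e^{-\|a\|^2/(2\tr S)},\qquad\E[\det(S)^{-1/2};\mathcal E]\le C\,P(\mathcal E)^{1/4},
\end{equation}
the second bound by H\"older's inequality and Assumption~\ref{a:sim}(ii).

We first verify the claims made after Assumption~\ref{a:sim}. Parts (i) and (iii) are immediate for Gaussian summaries. In Toy Example~1 they follow from Bernstein's inequality and from Stirling's formula for the chi-squared density. Part (ii) holds whenever the conditional density of each coordinate of $X^1$, given the preceding ones, is uniformly bounded, which covers both cases. Indeed, $\det S=\prod_j(\varrho_j^2/m)$, where $\varrho_j$ is the distance from $(X^1_j,\dots,X^m_j)$ to the span of the vector of ones and the preceding such vectors. By Theorem~1.1 of \citet{rv}, if a vector has independent coordinates with densities bounded by $K$, then its projection on an $l$-dimensional subspace has density bounded by $(CK)^l$. Taking $l=m-j\ge2$ gives $P(\varrho_j\le t\sqrt m)\le Ct^2$, conditionally on the preceding coordinates. Part (ii) follows by successive conditioning.

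Put $L:=1+\|\bar X\|+(\tr S)^{1/2}$ and $\Delta:=\|\bar X\|+\|S-R_n(\theta)\|$.

\begin{lemma}\label{lem:sim}
The following hold uniformly in $\theta$, with (b) and (c) for $m<\infty$.
\begin{enumerate}
\item[(a)] For every $A>0$, $\E[\{\det(S)^{-1/2}L^A\}^{5/4}]$ is bounded.
\item[(b)] $P(\Delta>t)\le Ce^{-mt^2/C}+Ce^{-v^2/C}$ for $v^{-2}\le t\le1$.
\item[(c)] $P(\sum_i\|X^i\|^2>t)\le Cme^{-v^2/C}+e^{Cm-t/C}$ for $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|\bar X\|^2+\tr S=m^{-1}\sum_i\|X^i\|^2$. By Assumption~\ref{a:sim}(i) and Jensen's inequality, all moments of $L$ are bounded. H\"older's inequality then gives (a).

Assumption~\ref{a:sim}(i) also gives
$$\E\exp\big(\|X^1\|^2\mathbf 1\{\|X^1\|\le v\}/C\big)\le2,\qquad\E[1+\|X^1\|^2;\|X^1\|>v]\le Ce^{-v^2/C}.$$
Part (c) follows from a union bound for $\max_i\|X^i\|>v$ and the exponential Markov inequality. For (b), it suffices to bound the deviations of the averages of $X^i_j$ and $X^i_jX^i_l$ from their means. Split each summand according to whether $\|X^i\|\le v$. The first parts are uniformly sub-exponential, so Bernstein's inequality bounds their deviation probability by $2e^{-mt^2/C}$. Markov's inequality bounds that of the second parts by $Ct^{-1}e^{-v^2/C}$.
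\end{proof}

For $F$ of either type, put $h(w):=\kappa|w|^q+\beta\log(1+|w|)$, so that $\omega\sim c_Fe^{-h}$. Write $k_R(x):=\int\phi_R(x-w)F^{\otimes d}(\dt w)$.

\begin{lemma}\label{lem:conv}
Let $R$ range over a compact set of positive definite matrices.
\begin{enumerate}
\item[(a)] $1/C\le k_R(x)\exp\{\sum_jh(x_j)\}\le C$ for all $x$.
\item[(b)] $\int_{\|x-w\|>K}\phi_R(x-w)F^{\otimes d}(\dt w)\le Ce^{-K^2/C}k_R(x)$ for all $x$ and $K>0$.
\item[(c)] Let $R^{(n)}\to R$, $x^{(n)}_I\to x_I$, and $x^{(n)}_j\to\varsigma_j\infty$ for $j\in J$, where $\varsigma_j=\pm1$. Put $\tau=\kappa\varsigma$ if $q=1$, and $\tau=0$ otherwise. Then, for every $w_I$,
$$e^{\sum_{j\in J}h(x^{(n)}_j)}\int\phi_{R^{(n)}}(x^{(n)}-w)F^{\otimes J}(\dt w_J)\to c_F^{|J|}e^{\tau^\top R_{JJ}\tau/2}\phi_{R_{II}}(x_I-R_{IJ}\tau-w_I).$$
The left side is bounded by a constant that depends only on $F$ and the compact set.
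\end{enumerate}
\end{lemma}

\begin{proof}
Choose $w_0$ such that $\omega\asymp e^{-h}$ outside $[-w_0,w_0]$. Note that $|h(x)-h(w)|\le C(1+|x-w|)$. For each fixed $\sigma>0$ we claim that
\begin{equation}\label{eq:oned}
\int e^{-(x-w)^2/\sigma^2}F(\dt w)\asymp e^{-h(x)},\qquad x\in\R.
\end{equation}
The interval $[-w_0,w_0]$ contributes at most $Ce^{-x^2/C}$, and outside it $\omega(w)\le Ce^{-h(x)+C|x-w|}$. This gives the upper bound. For the lower bound, integrate over a unit interval that lies outside $[-w_0,w_0]$ and within distance $w_0+1$ of $x$.

The density $\phi_R$ is bounded above and below by multiples of products of univariate Gaussian kernels. So \eqref{eq:oned} gives (a) and the last sentence of (c). It also gives (b), after half of the Gaussian exponent has been used to extract the factor $e^{-K^2/C}$.

In (c), the region where $|w_j|\le w_0$ for some $j\in J$ contributes $o(1)$, by the same product bound. On its complement substitute $a=x_J^{(n)}-w_J$. Then $e^{h(x_j^{(n)})}\omega(x_j^{(n)}-a_j)$ converges to $c_Fe^{\tau_ja_j}$ and is at most $Ce^{C|a_j|}$. By dominated convergence the limit is $c_F^{|J|}\int\phi_R(x_I-w_I,a)e^{\tau^\top a}\dt a$, and completing the square gives the result.
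\end{proof}

\section{Proof of Theorem~\ref{th:ld}}

\begin{lemma}\label{lem:ld}
Under the conditions of Theorem~\ref{th:ld}, $\Q_c$ is continuous on $\R^d\times\mathcal R$, vanishes if and only if $r=0$, and tends to infinity with $\|r\|$, uniformly in $R$. Let $\theta_n\in\Theta$ satisfy $R_n(\theta_n)\to R$, and let $r_n\in\R^d$. Then $-a_n^{-1}\log f_{n,\theta_n}(vr_n)$ tends to $\Q_c(r,R)$ if $r_n\to r$, and to infinity if $\|r_n\|\to\infty$.
\end{lemma}

\begin{proof}
The first sentence is clear for $c=\infty$. For $c<\infty$, extend $\Lambda_c$ and $\Psi$ to positive semi-definite $T$, with $0/0=0$ and $\log0=-\infty$. The infimum is unchanged, as is seen by adding $\delta\,\Id$ to $T$. The sum $\Lambda_c+\Psi$ is jointly lower semi-continuous, and $\Lambda_c\ge0$ tends to infinity with $\tr T$, uniformly on $\mathcal R$. So the infimum is attained and is lower semi-continuous. It is also upper semi-continuous, being an infimum of continuous functions over $T\succ0$. The other two properties follow because $\Lambda_c$ vanishes at a single $T$, and because $\Psi\to\infty$ when $\|r\|\to\infty$ with $T$ bounded.

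Put $s:=1$ if $c>0$, and $s:=(v^q/m)^{1/(2+q)}$ if $c=0$. In all cases $s\ge1$, $(v/s)^q=a_n\le v$, $s=o(v)$ and $\log s=o(a_n)$. If $c=0$, then $s\to\infty$ and $ms^2=a_n$.

\medskip\noindent\textbf{Bounds on $k$.} Fix $\delta\in(0,1)$. By Definition~\ref{def:tail}, there are $w_1$ and $C_\delta$ such that, for all $w\in\R$ and $t\ge0$,
$$F([w-w_1,w+w_1])\ge C_\delta^{-1}e^{-(1+\delta)\kappa|w|^q},\qquad P(|W_1|\ge t)\le C_\delta e^{-(1-\delta)\kappa t^q}.$$
Write $S=s^2T$. Suppose that $T$ lies in a compact set of positive definite matrices and that $\|\mu\|\le s$. Integrating only over the cube of half-width $w_1$ centred at $D_S^{-1}(vr_n-\mu)$ gives
\begin{equation}\label{eq:klow}
k(vr_n;\mu,S)\ge C_\delta^{-1}s^{-d}\exp\{-(1+\delta)a_n\Psi(r_n-\mu/v,T)\}.
\end{equation}
Suppose instead that $\tr T\le K$ and $\|\mu\|\le Ks$, and put $r^\delta_j:=(|r_j|-2\delta)_+$. If $\|vr_n-\mu-D_Sw\|\le\delta v$, then $|w_j|\ge vr_{n,j}^\delta/S_{jj}^{1/2}$ for all $j$. For the other values of $w$, use \eqref{eq:basic} and $(v/s)^2\ge a_n^2$. This gives
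\begin{equation}\label{eq:kup}
k(vr_n;\mu,S)\le C_\delta\det(S)^{-1/2}\Big[e^{-\delta^2a_n^2/(2K)}+e^{-(1-\delta)a_n\Psi(r_n^\delta,T)}\Big].
\end{equation}
The right side of \eqref{eq:kup} is non-increasing in each $|r_{n,j}|$. When $\|r_n\|\to\infty$, we may therefore replace $r_n$ in the upper bounds below by $K_1r_n/\|r_n\|$, with $K_1$ arbitrarily large, and pass to a convergent subsequence. It remains to treat $r_n\to r$.

\medskip\noindent\textbf{Case $c=\infty$.} For fixed small $\delta$, Lemma~\ref{lem:sim}(b) gives $a_n^{-1}\log P(\Delta>\delta)\to-\infty$. By \eqref{eq:basic}, this event contributes negligibly to $f_{n,\theta_n}$. On its complement $|T_{jj}-1|\le\delta$. Apply \eqref{eq:klow} and \eqref{eq:kup}, and let $\delta\to0$.

\medskip\noindent\textbf{Case $c<\infty$.} Now $m\le Ca_n$ and $ms^2\asymp a_n$. Let $\mathcal E_K:=\{\sum_i\|X^i\|^2\le Ka_n\}$. By Lemma~\ref{lem:sim}(c) and \eqref{eq:basic}, the complement of $\mathcal E_K$ contributes at most $e^{-(K/C-C)a_n}$ to $f_{n,\theta_n}$. This is negligible once $K$ is large.

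On $\mathcal E_K$ we have $\|X^i\|\le\sqrt{Kv}$ for all $i$. By Assumption~\ref{a:sim}(iii), the joint density of the $X^i$ on $\mathcal E_K$ is within a factor $e^{o(m+Ka_n)}=e^{o(a_n)}$ of the density of independent $\N(0,R_n)$ vectors, where $R_n=R_n(\theta_n)$. We may therefore compute under this Gaussian law. Then $\bar X\sim\N(0,R_n/m)$ is independent of $S$, and $mS$ is Wishart with $m-1$ degrees of freedom. By Stirling's formula, the density of $S$ at $s^2T$ is $\exp\{-a_n\Lambda^{(n)}(T)+O(\log m)\}$, uniformly in $T$, where
$$\Lambda^{(n)}(T):=\frac{m}{2a_n}\{s^2\tr(R_n^{-1}T)-d\}-\frac{m-d-2}{2a_n}\log\det(s^2R_n^{-1}T).$$
We have $\Lambda^{(n)}\to\Lambda_c(\cdot,R)$ uniformly on compact sets of positive definite matrices. For $c=0$ this uses $m/a_n=s^{-2}$. Since $m\ge d+2$, we also have $\liminf\Lambda^{(n)}(T_n)\ge\Lambda_c(T,R)$ whenever $T_n\to T$, even if $T$ is singular.

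For the lower bound, fix $T_0\succ0$ and restrict to $\|\bar X\|\le s$ and $\|T-T_0\|\le\delta$. This event lies in $\mathcal E_K$ for large $K$, and $P(\|\bar X\|\le s)$ is bounded away from zero. Using \eqref{eq:klow} and letting $\delta\to0$,
$$\liminf a_n^{-1}\log f_{n,\theta_n}(vr_n)\ge-\Lambda_c(T_0,R)-\Psi(r,T_0).$$
Now optimize over $T_0$.

For the upper bound, on $\mathcal E_K$ we have $\tr T\le K'$ and $\|\bar X\|\le K's$ for some $K'$, so \eqref{eq:kup} applies. The function $\det(S)^{-1/2}$ is integrable over bounded sets of positive definite matrices, and by scaling its integral over $\tr S\le K's^2$ is $O(s^{d^2})=e^{o(a_n)}$. By compactness and lower semi-continuity,
$$\liminf_n\inf_{\tr T\le K'}\big\{\Lambda^{(n)}(T)+(1-\delta)\Psi(r_n^\delta,T)\big\}\ge(1-\delta)\Q_c(r^\delta,R).$$
The first term of \eqref{eq:kup} is negligible, because $\Lambda^{(n)}$ is bounded below on this set. Hence
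$$\limsup a_n^{-1}\log\E[k;\mathcal E_K]\le-(1-\delta)\Q_c(r^\delta,R).$$
Let $\delta\to0$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ld}]
Put $Q_n(\theta):=-a_n^{-1}\log f_{n,\theta}\{x_n(\theta)\}$. Every sequence $\theta_n$ has a subsequence along which $R(\theta_n)$ converges, and $r(\theta_n)$ either converges or tends to infinity. By \eqref{eq:x} and Lemma~\ref{lem:ld}, it follows that for every $K$,
$$\sup_\theta|\min\{Q_n(\theta),K\}-\min\{Q(\theta),K\}|\to0.$$
Take $K>Q(\mathcal A)+\delta$. Then $\int_{\mathcal A}e^{-a_nQ_n}\dt\Pi$ is at most $e^{-a_n\{Q(\mathcal A)-o(1)\}}$. It is at least
$$\Pi[\mathcal A\cap\{Q\le Q(\mathcal A)+\delta\}]\,e^{-a_n\{Q(\mathcal A)+\delta+o(1)\}},$$
where the first factor is positive. Apply this to $\mathcal A$ and to $\Theta$ in \eqref{eq:post}, and let $\delta\to0$.
\end{proof}

\section{Proof of Theorem~\ref{th:shape}}

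By Theorem~\ref{th:ld}, we may restrict $\theta$ to an arbitrarily small fixed neighbourhood $\mathcal O$ of $\theta^*$. There $x=x_n(\theta)$ satisfies $\|x\|\le Cv$, and $|x_j|\ge v/C$ for $j\in J$. The product of $\pi/\det D_n$ and the Jacobian determinant of $\chi$ is bounded on $\mathcal O$, and tends to a positive constant along any sequence $\theta_n\to\theta^*$. Put
$$\rho_n:=\exp\Big[-\sum_{j\in J}h\{x_{n,j}(\theta^*)\}\Big].$$

\medskip\noindent\textbf{Step 1: the simulations.} Let $R_S$ be the correlation matrix of $S$, and put $x':=D_S^{-1}(x-\bar X)$. Then
\begin{equation}\label{eq:rescale}
\phi_S(x-\bar X-D_Sw)=\det(D_S)^{-1}\phi_{R_S}(x'-w).
\end{equation}
Fix $\delta_0$ so small that, on $\{\Delta\le\delta_0\}$, $R_S$ lies in a compact set of positive definite matrices and $|x_j'|\ge v/C$ for $j\in J$. On this event $|x'_j-x_j|\le C\Delta(1+|x_j|)$, and so
\begin{equation}\label{eq:hdiff}
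|h(x_j')-h(x_j)|\le Cv^q\Delta+C\,\mathbf 1\{j\in I\}.
\end{equation}
Since $m/v^{2q}\to\infty$, Lemma~\ref{lem:sim}(b) has three consequences, all uniform in $\theta$. First, $v^q\Delta\to0$ in probability. Second, integrating the tail bound shows that $\E[e^{Av^q\Delta};\Delta\le\delta_0]$ is bounded for every $A$. Third, by \eqref{eq:basic}, for fixed $\delta>0$ the event $\{\Delta>\delta\}$ contributes $o(e^{-Av^q})$ to $f_{n,\theta}$, for every $A$. As $\sum_jh(x_j)\le Cv^q$, Lemma~\ref{lem:conv}(a) and \eqref{eq:hdiff} give
\begin{equation}\label{eq:fup}
f_{n,\theta}\{x_n(\theta)\}\le C\exp\Big[-\sum_jh\{x_{n,j}(\theta)\}\Big],\qquad\theta\in\mathcal O.
\end{equation}

\medskip\noindent\textbf{Step 2: pointwise convergence.} Fix $(u,t)$ and let $\theta_n:=\chi(u/v,t/v^{q/2})$. By \eqref{eq:x}, $x_{n,I}(\theta_n)\to D_I^{-1}(z_I-Gu)$. For $j\in J$,
$$h\{x_{n,j}(\theta_n)\}=\kappa v^q|r_j(\theta_n)|^q+\beta\log\{v|r_j(\theta^*)|\}+\tau_j(D^{-1}z)_j+o(1),$$
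and the same expansion holds at $\theta^*$. The function $\tilde Q(0,t)=Q\{\chi(0,t)\}$ has a minimum at zero, so $\nabla_t\tilde Q(0,0)=0$. Taylor's theorem gives
$$\sum_{j\in J}h\{x_{n,j}(\theta_n)\}+\log\rho_n=v^q\{\tilde Q(u/v,t/v^{q/2})-\tilde Q(0,0)\}+o(1)\to g^\top u+\tfrac12t^\top Ht.$$
Now apply Lemma~\ref{lem:conv}(c) to \eqref{eq:rescale}. By \eqref{eq:hdiff} and Step~1, on $\{\Delta\le\delta_0\}$ the random variable
$$\rho_n^{-1}\int\phi_S\{x_n(\theta_n)-\bar X-D_Sw\}F^{\otimes J}(\dt w_J)$$
converges in probability to a fixed positive multiple of the integrand in \eqref{eq:limit}, evaluated at $Z_n=z$ and $w=w_I$. On that event it is at most $Ce^{Cv^q\Delta}$, with a constant depending on $(u,t)$ but not on $w_I$. By Step~1, its expectation converges to the same limit, boundedly in $w_I$. Integrating over $w_I$ gives the corresponding limit for $f_{n,\theta_n}\{x_n(\theta_n)\}/\rho_n$.

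\medskip\noindent\textbf{Step 3: domination.} As $(u,t)\to0$, the terms of $Q\{\chi(u,t)\}$ indexed by $I$ sum to $\kappa\sum_{j\in I}|(D_I^{-1}Gu)_j|^q+o(\|u\|^q)$. Also,
$$\tilde Q(u,t)-\tilde Q(0,t)=g^\top u+o(\|u\|^q),\qquad\tilde Q(0,t)-\tilde Q(0,0)\ge\|t\|^2/C.$$
By the rank of $G$ and the hypothesis for $q=1$, we can shrink $\mathcal O$ so that
$$Q\{\chi(u,t)\}-Q(\theta^*)\ge(\|u\|^q+\|t\|^2)/C.$$
By \eqref{eq:x} and subadditivity of $|\cdot|^q$, we have $\kappa\sum_j|x_{n,j}(\theta)|^q=v^qQ(\theta)+O(1)$ on $\mathcal O$. The logarithmic terms of $h$ indexed by $J$ vary by $O(1)$ over $\mathcal O$. At $\theta=\chi(u/v,t/v^{q/2})\in\mathcal O$ we have $\|x_{n,I}(\theta)\|\le C(1+\|u\|)$, so \eqref{eq:fup} yields
$$f_{n,\theta}\{x_n(\theta)\}/\rho_n\le C(1+\|u\|)^{d|\beta|}\exp\{-(\|u\|^q+\|t\|^2)/C\}.$$
This bound is integrable. Hence the unnormalized posterior density of the rescaled variables and $W_I$ converges pointwise, and its total mass converges to that of the limit. Scheff\'e's lemma gives the first claim.

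\medskip\noindent\textbf{Step 4: the incompatible adjustments.} Include the simulations as latent variables in the posterior. The normalizing constant is at least $e^{-Cv^q}$, so by Step~1 the posterior probability of $\{\Delta>\delta\}$ tends to zero for each $\delta>0$. Given $\theta$ and simulations with $\Delta\le\delta_0$, the vector $x'-W$ is uniformly tight, by \eqref{eq:rescale} and Lemma~\ref{lem:conv}(b). Since $\theta\to\theta^*$ and $\Delta\to0$ in posterior probability, $x'/v\to r(\theta^*)$. Therefore $W/v\to r(\theta^*)$.\qed

\section{Proof of Theorem~\ref{th:comp}}

\noindent\textbf{Part (a).} Let $A>p$ be the order of the finite moment. With $a:=x-\bar X-D_Sw$, we have $1+\|x\|\le L(1+\|w\|)(1+\|a\|/L)$. By \eqref{eq:basic} and Lemma~\ref{lem:sim}(a),
\begin{equation}\label{eq:poly}
\E[\phi_S(x-\bar X-D_SW)\mid\Gamma]\le C(1+\|\Gamma\|)^A(1+\|x\|)^{-A}.
\end{equation}
Outside a small neighbourhood of $\theta_0$ we have $\|x_n(\theta)\|\ge v/C$, so that region has unnormalized mass $O(v^{-A})=o(v^{-p})$. Inside it, the rank condition gives $1+\|x_n(\theta_0+u/v)\|\ge(1+\|u\|)/C$. Thus \eqref{eq:poly} supplies a dominating function that is integrable with respect to $\dt u\,\nu(\dt\Gamma)$.

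At $\theta=\theta_0+u/v$ we have $x_n(\theta)\to D^{-1}(z-Gu)$ and $(\bar X,S)\Rightarrow(\bar X^*,S^*)$. The latter follows from Assumption~\ref{a:sim}(iii) if $m$ is fixed, and from Lemma~\ref{lem:sim}(b) if $m\to\infty$. The matrix $S^*$ is almost surely non-singular, and $\det(S)^{-1/2}$ is uniformly integrable. So the left side of \eqref{eq:poly} converges to $\psi_z(u,\Gamma)$. Dominated convergence and Scheff\'e's lemma complete the proof.

\medskip\noindent\textbf{Part (b).} The limit law of $\Gamma$ has density proportional to $\ell_z$ with respect to $\nu$. The function $\ell_z(\Gamma)$ is positive, and it is continuous in $(z,\Gamma)$ by dominated convergence. If $d=p$, integrating a density over $u$ gives $\ell_z\equiv|\det(D^{-1}G)|^{-1}$.

If $d>p$, some coordinate vector $e_j$ lies outside the range $\mathcal V$ of $D^{-1}G$. By \eqref{eq:basic},
$$\int\phi_S(a-D^{-1}Gu)\,\dt u\le C\det(S)^{-1/2}L^p\exp\{-\mathrm{dist}(a,\mathcal V)^2/(2L^2)\}.$$
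For $\Gamma=te_j$, the vector $D_{S^*}W$ is a multiple of $e_j$ whose length tends to infinity almost surely as $t\to\infty$. Lemma~\ref{lem:sim}(a) applies to Gaussian simulations, so dominated convergence gives $\ell_z(te_j)\to0$. Thus $\ell_z$ is not constant on the support of $\nu$, and the limit law differs from $\nu$. Their total variation distance is continuous in $z$, and is therefore bounded away from zero on compact sets.

\medskip\noindent\textbf{Part (c).} Choose $\delta$ and $K$ with $\nu(\delta<\|\Gamma\|\le K)>0$, and apply (a) to $\nu$ conditioned on $\|\Gamma\|\le K$. Since $\ell_z$ is positive and continuous, $\Pi[\|\Gamma\|>\delta\mid\eta,\|\Gamma\|\le K]$ is bounded away from zero in probability. The unconditional posterior probability of $\|\Gamma\|>\delta$ is at least as large.\qed

\section{Proof of Theorem~\ref{th:oracle}}

Here $F$ denotes the law of $W_j$ under the slab. For $\mathcal K\subset\{1,\dots,d\}$, let $k^{\mathcal K}$ be the contribution to $k$ from the event that exactly the coordinates in $\mathcal K$ are drawn from the slab, so that $k=\sum_{\mathcal K}k^{\mathcal K}$. Put $A:=\beta+A_0+1$ and $\rho_n:=(\varepsilon_nv^{-\beta})^{|J|}$, and note that $v^{-A}=o(\varepsilon_nv^{-\beta})$.

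\medskip\noindent\textbf{Step 1: a uniform bound.} If $L\ge1$, $\sigma>0$ and $|\mu|+\sigma\le L$, then
\begin{equation}\label{eq:slab}
\int e^{-(x-\mu-\sigma w)^2/(2L^2)}F(\dt w)\le CL^\beta(1+|x|)^{-\beta}.
\end{equation}
This is trivial if $|x|\le C_0L$, for a large constant $C_0$. Otherwise, on $|\sigma w|\le|x|/4$ the integrand is at most $e^{-x^2/(8L^2)}\le C(L/|x|)^\beta$. On the complement, $|w|\ge C_0/4$, so $F$ has a density there that is at most $C(\sigma/|x|)^\beta$. That region contributes at most $C(L/\sigma)(\sigma/|x|)^\beta\le C(L/|x|)^\beta$, since $\beta>1$. This proves \eqref{eq:slab}.

We also have $e^{-(x-\mu)^2/(2L^2)}\le CL^A(1+|x|)^{-A}$. Combining these bounds with \eqref{eq:basic},
\begin{equation}\label{eq:kK}
k^{\mathcal K}(x;\bar X,S)\le C\det(S)^{-1/2}L^{Ad}\prod_{j\in\mathcal K}\frac{\varepsilon_n}{(1+|x_j|)^{\beta}}\prod_{j\notin\mathcal K}\frac1{(1+|x_j|)^{A}}.
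\end{equation}
The random factor is uniformly integrable, by Lemma~\ref{lem:sim}(a). In particular, each coordinate with $|x_j|\ge v/C$ contributes a factor $O(\varepsilon_nv^{-\beta})$ to the resulting bound on $f_{n,\theta}(x)$. Every coordinate contributes a factor that is at most $C(1+|x_j|)^{-\beta}$.

\medskip\noindent\textbf{Step 2: pointwise convergence.} Let $\theta_n=\theta_0+u/v$ and $x=x_n(\theta_n)$. Then $x_I\to D_I^{-1}(z_I-Gu)$ and $x_J/v\to r_J(\theta_0)$. If $\mathcal K\ne J$, then \eqref{eq:kK} gives $\E k^{\mathcal K}=o(\rho_n)$. Indeed, an index in $J\setminus\mathcal K$ replaces $\varepsilon_nv^{-\beta}$ by $v^{-A}$, and an index in $\mathcal K\setminus J$ adds a factor $\varepsilon_n$.

For $\mathcal K=J$, note that $\Delta\to0$ in probability by Lemma~\ref{lem:sim}(b). Apply \eqref{eq:rescale} and Lemma~\ref{lem:conv}(c), with $w_I=0$ and $\tau=0$. This shows that $k^J/\rho_n$ converges in probability to
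\begin{equation}\label{eq:orlim}
c_F^{|J|}\prod_{j\in J}|r_j(\theta_0)|^{-\beta}\;\phi_{R_{II}}\{D_I^{-1}(z_I-Gu)\}.
\end{equation}
By \eqref{eq:kK} and uniform integrability, $\E k^J/\rho_n$ and $f_{n,\theta_n}(x)/\rho_n$ both converge to \eqref{eq:orlim}.

\medskip\noindent\textbf{Step 3: part (a).} By Step~2 and Fatou's lemma, the normalizing constant of \eqref{eq:post} is at least $\rho_nv^{-p}/C$. If $\|\theta-\theta_0\|>\delta$, then Assumption~\ref{a:plur}(i) and \eqref{eq:x} show that at least $|J|+1$ coordinates satisfy $|x_{n,j}(\theta)|\ge v/C$. By Step~1, this region has unnormalized mass $O(\rho_n\varepsilon_nv^{-\beta})$, which is $o(\rho_nv^{-p})$.

\medskip\noindent\textbf{Step 4: part (b).} Choose $I'\subset I$ with $|I'|=p$ and $\nabla b_{I'}(\theta_0)$ invertible. On a small neighbourhood of $\theta_0$, use the coordinates $U:=v\{b_{I'}(\theta)-b_{0,I'}\}$, in which $\dt\theta\le Cv^{-p}\dt U$. There $|x_{n,j}(\theta)|\ge v/C$ for $j\in J$, and $1+|x_{n,j}(\theta)|\ge(1+|U_j|)/C$ for $j\in I'$. By Step~1,
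$$f_{n,\theta}\{x_n(\theta)\}/\rho_n\le C\prod_{j\in I'}(1+|U_j|)^{-\beta},$$
which is integrable over $\R^p$. Step~2 remains valid with $u$ replaced by a convergent sequence $u_n$, so it also gives pointwise convergence in $U$.

By dominated convergence and Step~3, the total unnormalized mass divided by $\rho_nv^{-p}$ converges to $\pi(\theta_0)/\det D$ times the integral of \eqref{eq:orlim} over $u$. The mass of the term $\mathcal K=J$ has the same limit, which proves the claim about $\Gamma$. As a function of $u$, \eqref{eq:orlim} is proportional to the $\N[VG^\top\Sigma_{II}^{-1}z_I,V]$ density. Scheff\'e's lemma completes the proof.\qed

\begin{thebibliography}{99}

\bibitem[Andrews(1999)]{andrews} Andrews, D.~W.~K. (1999). Consistent moment selection procedures for generalized method of moments estimation. \emph{Econometrica}, 67:543--563.

\bibitem[Andrews et~al.(2026)]{abc} Andrews, I., Barnhard, H., and Carlson, J. (2026). True and pseudo-true parameters. arXiv:2604.15563.

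\bibitem[Bochkina and Green(2014)]{bg} Bochkina, N.~A. and Green, P.~J. (2014). The Bernstein--von Mises theorem and nonregular models. \emph{Annals of Statistics}, 42:1850--1878.

\bibitem[Chernozhukov et~al.(2025)]{chern} Chernozhukov, V., Hansen, C.~B., Kong, L., and Wang, W. (2025). Plausible GMM: a quasi-Bayesian approach. arXiv:2507.00555.

\bibitem[Dawid(1973)]{dawid} Dawid, A.~P. (1973). Posterior expectations for large observations. \emph{Biometrika}, 60:664--667.

\bibitem[Frazier and Drovandi(2021)]{fd} Frazier, D.~T. and Drovandi, C. (2021). Robust approximate Bayesian inference with synthetic likelihood. \emph{Journal of Computational and Graphical Statistics}, 30:958--976. References are to arXiv:1904.04551.

\bibitem[Frazier et~al.(2025)]{fnd} Frazier, D.~T., Nott, D.~J., and Drovandi, C. (2025). Synthetic likelihood in misspecified models. \emph{Journal of the American Statistical Association}, 120:884--895.

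\bibitem[Frazier et~al.(2023)]{fndk} Frazier, D.~T., Nott, D.~J., Drovandi, C., and Kohn, R. (2023). Bayesian inference using synthetic likelihood: asymptotics and adjustments. \emph{Journal of the American Statistical Association}, 118:2821--2832.

\bibitem[Frazier et~al.(2020)]{frr} Frazier, D.~T., Robert, C.~P., and Rousseau, J. (2020). Model misspecification in approximate Bayesian computation: consequences and diagnostics. \emph{Journal of the Royal Statistical Society, Series B}, 82:421--444.

\bibitem[Gagnon et~al.(2020)]{gagnon} Gagnon, P., Desgagn\'e, A., and B\'edard, M. (2020). A new Bayesian approach to robustness against outliers in linear regression. \emph{Bayesian Analysis}, 15:389--414.

\bibitem[Guo et~al.(2018)]{guo} Guo, Z., Kang, H., Cai, T.~T., and Small, D.~S. (2018). Confidence intervals for causal effects with invalid instruments by using two-stage hard thresholding with voting. \emph{Journal of the Royal Statistical Society, Series B}, 80:793--815.

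\bibitem[Leeb and P\"otscher(2008)]{lp} Leeb, H. and P\"otscher, B.~M. (2008). Sparse estimators and the oracle property, or the return of Hodges' estimator. \emph{Journal of Econometrics}, 142:201--211.

\bibitem[Marin et~al.(2014)]{marin} Marin, J.-M., Pillai, N.~S., Robert, C.~P., and Rousseau, J. (2014). Relevant statistics for Bayesian model choice. \emph{Journal of the Royal Statistical Society, Series B}, 76:833--859.

\bibitem[O'Hagan and Pericchi(2012)]{op} O'Hagan, A. and Pericchi, L. (2012). Bayesian heavy-tailed models and conflict resolution: a review. \emph{Brazilian Journal of Probability and Statistics}, 26:372--401.

\bibitem[Pericchi and Smith(1992)]{ps} Pericchi, L.~R. and Smith, A.~F.~M. (1992). Exact and approximate posterior moments for a normal location parameter. \emph{Journal of the Royal Statistical Society, Series B}, 54:793--804.

\bibitem[Price et~al.(2018)]{price} Price, L.~F., Drovandi, C.~C., Lee, A., and Nott, D.~J. (2018). Bayesian synthetic likelihood. \emph{Journal of Computational and Graphical Statistics}, 27:1--11.

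\bibitem[Rudelson and Vershynin(2015)]{rv} Rudelson, M. and Vershynin, R. (2015). Small ball probabilities for linear images of high-dimensional distributions. \emph{International Mathematics Research Notices}, 2015:9594--9617.

\bibitem[Ward et~al.(2022)]{ward} Ward, D., Cannon, P., Beaumont, M., Fasiolo, M., and Schmon, S. (2022). Robust neural posterior estimation and statistical model criticism. \emph{Advances in Neural Information Processing Systems}, 35.

\bibitem[Weerasinghe et~al.(2025)]{weer} Weerasinghe, C., Frazier, D.~T., Loaiza-Maya, R., and Drovandi, C. (2025). Robustifying approximate Bayesian computation. arXiv:2504.04733.

\bibitem[Wood(2010)]{wood} Wood, S.~N. (2010). Statistical inference for noisy nonlinear ecological dynamic systems. \emph{Nature}, 466:1102--1104.

\end{thebibliography}

\end{document}
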